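# A short proof of the uniqueness of the Ginzburg–Landau vortex in dimensions N ≥ 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat, Nguyen, Slastikov and Zarnescu proved that for $N\ge7$ the radial vortex is the unique minimizer of the Ginzburg–Landau energy in the unit ball of $\mathbb R^N$, for every $\varepsilon>0$ and every convex potential. We give a short, self-contained proof that uses neither factorization of the perturbation nor monotonicity of the radial profile. A test function shows that the coefficient in the Ginzburg–Landau equation has no more mass in centred balls than $(N-1)/|x|^2$. The ordinary Hardy inequality then finishes the proof. The argument also gives an $H^1$ stability estimate that is uniform in $\varepsilon$.

## 1. The theorem

Let $B_R\subset\mathbb R^N$ be the ball of radius $R$ centred at $0$, and let $B=B_1$. Let $M\ge N$, and identify $\mathbb R^N$ with $\mathbb R^N\times\{0\}\subset\mathbb R^M$. Let $W\in C^1((-\infty,1])$ be convex, with $W(0)=0$ and $W>0$ elsewhere. Thus $W'$ is nondecreasing and $W'(0)=0$. For $\varepsilon>0$, consider

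$$
E(w)=\int_B\Big[\frac12|\nabla w|^2+\frac1{2\varepsilon^2}W(1-|w|^2)\Big]dx
$$

on the class $\mathcal A=\{w\in H^1(B;\mathbb R^M): w(x)=x\text{ on }\partial B\}$.

The *radial vortex* is $u(x)=f(|x|)\,x/|x|$, where $f\in C[0,1]\cap C^2(0,1)$ satisfies $f\ge0$, $f(0)=0$, $f(1)=1$ and

$$
-f''-\frac{N-1}{r}f'+\frac{N-1}{r^2}f=Vf,\qquad V:=\varepsilon^{-2}W'(1-f^2). \tag{1}
$$

It is a critical point of $E$ in $\mathcal A$:

$$
\int_B\nabla u:\nabla\varphi=\int_BV\,u\cdot\varphi\qquad\text{for all }\varphi\in H^1_0(B;\mathbb R^M). \tag{2}
$$

The existence of $f$ and the passage from (1) to (2) are standard. For completeness they are proved in the Appendix.

**Theorem.** *Let $M\ge N\ge7$ and $\varepsilon>0$. Then $u$ is the unique global minimizer of $E$ in $\mathcal A$. More precisely, for every $w\in\mathcal A$,*

$$
E(w)-E(u)\ \ge\ \frac{1-\kappa}{2}\int_B|\nabla(w-u)|^2,\qquad \kappa:=\frac{4(N-1)}{(N-2)^2}<1. \tag{3}
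$$

### Previous results

The uniqueness question was raised by Bethuel, Brezis and Hélein [1, Problem 10] for $N=2$, and by Brezis [2] for general $N$. The first assertion of the Theorem is due to Ignat, Nguyen, Slastikov and Zarnescu [10, Theorems 1 and 2], who had treated strictly convex $W$ in [11]. Its analogue for harmonic maps is due to Jäger and Kaul [13].

In lower dimensions, Ignat, Nahon and Nguyen [6] proved minimality among gradient fields for $N\ge4$. For $W(t)=t^2/2$ and $M=N$, Chen, Liu, Wei and Yang [4] recently settled the case $N=2$, and Ignat and Nguyen [8] settled all $N\ge2$. The proof in [8] uses the minimality of the entire vortex and an extensive ODE analysis, and it does not treat general $W$.

The simplest earlier proof that I know for $N\ge7$ is that of [10], which is also the one used in [12]. It first reduces the problem, by convexity, to the positivity of $\int_B(|\nabla v|^2-V|v|^2)$. It then proves this positivity with four ingredients:

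1. a factorization $v=f\tilde v$, for $v$ supported away from the origin;
2. a second factorization $\tilde v=|x|^{-(N-2)/2}g$;
3. the monotonicity $f'>0$, quoted from the separate paper [9], which gives the resulting cross term a sign;
4. a capacity and Fatou argument, which removes the restriction on the support of $v$.

### What is new

We keep the convexity reduction and use none of these four ingredients. They are replaced by the mass comparison

$$
\int_{B_R}V^+\,dx\ \le\ \int_{B_R}\frac{N-1}{|x|^2}\,dx\qquad(0<R\le1), \tag{4}
$$

where $V^+=\max\{V,0\}$. This reduces the problem to the ordinary Hardy inequality, just as for the harmonic map $x/|x|$. No result on the profile is quoted. Even its uniqueness is a consequence, since the proof applies to any $f$ as above.

The conclusion is also stronger. The estimate in [10] is

$$
E(w)-E(u)\ge\frac12\Big(\frac{(N-2)^2}{4}-(N-1)\Big)\int_B\frac{|w-u|^2}{|x|^2},
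$$

which follows from (3) by Hardy's inequality. I have not found (3) in the literature. Its constant is optimal when $M>N$ (Section 3).

## 2. Proof of the Theorem

We regard $f$ and $V$ as bounded radial functions on $B$, and write

$$
n=\frac{x}{|x|}\in H^1(B;\mathbb R^M),\qquad h=|\nabla n|^2=\frac{N-1}{|x|^2}\in L^1(B).
$$

Note that $f(r)>0$ for $r>0$. Indeed, an interior zero of $f\ge0$ would be a double zero, and (1), read as a linear equation, would force $f\equiv0$.

**Step 1: convexity.** Let $w\in\mathcal A$ and $v=w-u\in H_0^1$. The convexity of $W$ gives

$$
\varepsilon^{-2}\big[W(1-|w|^2)-W(1-|u|^2)\big]\ge-V\,(2u\cdot v+|v|^2).
$$

Insert this in $E(w)-E(u)$. The terms linear in $v$ cancel by (2), so

$$
E(w)-E(u)\ge\frac12\int_B\big(|\nabla v|^2-V|v|^2\big). \tag{5}
$$

**Step 2: proof of (4).** Let $k=(N-1)/R^2$ and $A=\{V>k\}$. The function $s\mapsto W'(1-s^2)$ is continuous and nonincreasing on $[0,\infty)$, and vanishes at $1$. Hence $A=\{f<t\}$ for some $t\in[0,1)$.

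For $j\in\mathbb N$, the function $\theta(s)=\min\{1/s,\ j(t-s)^+\}$ is bounded, Lipschitz and nonincreasing on $[0,\infty)$, and $\theta(1)=0$. So we may take $\varphi=\theta(f)\,n$ in (2). Since $n\cdot\partial_in=0$, this gives

$$
\int_B(V-h)\,f\theta(f)=\int_B\theta'(f)\,|\nabla f|^2\le0.
$$

We have $0\le f\theta(f)\le1$, and $f\theta(f)\to\mathbf 1_A$ a.e. as $j\to\infty$. Thus $\int_AV\le\int_Ah$, and therefore

$$
\int_{B_R}(V^+-k)\ \le\ \int_A(V-k)\ \le\ \int_A(h-k)\ \le\ \int_{B_R}(h-k).
$$

The first inequality holds because $V^+-k$ is positive exactly on $A$. The last holds because $h-k$ is positive exactly on $B_R$. This proves (4).

**Step 3: integration by parts.** For any Lipschitz vector field $Y$ on $B$,

$$
\int_B|v|^2\operatorname{div}Y=-2\int_Bv\cdot(Y\cdot\nabla)v\le2\,\big\||Y|\,v\big\|_2\,\|\nabla v\|_2. \tag{6}
$$

Taking $Y=x/(|x|^2+\delta)$ and letting $\delta\downarrow0$ gives the usual Hardy inequality $\|v/|x|\|_2\le\frac2{N-2}\|\nabla v\|_2$. Now take

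$$
Y(x)=\frac{x}{|x|^N}\int_0^{|x|}V^+(r)\,r^{N-1}dr.
$$

This field is Lipschitz because $V$ is bounded, and $\operatorname{div}Y=V^+$. By (4), $|Y|\le\frac{N-1}{(N-2)|x|}$. So (6) and Hardy's inequality give

$$
\int_BV|v|^2\le\frac{2(N-1)}{N-2}\,\Big\|\frac v{|x|}\Big\|_2\|\nabla v\|_2\le\kappa\int_B|\nabla v|^2 .
$$

Together with (5), this proves (3). For $N\ge7$ we have $\kappa\le24/25$, so $E(w)>E(u)$ unless $w=u$. ∎

**Sources of the ideas.** Step 1 is from [10, 11]. Step 2 adapts the level-set argument of Brezis and Strauss [3] for equations with monotone absorption. The link is that $z=-\log f$ solves $-\Delta z+|\nabla z|^2+V=h$, where $V$ is a nondecreasing function of $z$. Using an integrated bound on a potential in place of a pointwise one, as in Step 3, goes back to Hille's non-oscillation criterion [5].

## 3. Optimality of the constant

This section is not needed for the Theorem.

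**Proposition.** *Let $M>N\ge7$ and fix $W$. If (3) holds for all $\varepsilon>0$ and $w\in\mathcal A$ with a constant $\kappa'$ in place of $\kappa$, then $\kappa'\ge\kappa$.*

*Proof.* Take $w=u+s\psi e_M$ with $\psi\in C_c^\infty(B)$. Dividing by $s^2$ and letting $s\to0$ gives $\int_BV\psi^2\le\kappa'\int_B|\nabla\psi|^2$.

By uniqueness, $f$ is the profile constructed in the Appendix, so $0\le f\le1$ and $V\ge0$. Since $E(u)\le E(n)$, and $E(n)$ does not depend on $\varepsilon$, we have $f\to1$ in measure as $\varepsilon\to0$. Taking $\varphi=\psi^2n$ in (2), we get

$$
\int_BV\psi^2\ge\int_BVf\psi^2=\int_Bf\,\big(h\psi^2-\Delta(\psi^2)\big)\longrightarrow\int_Bh\psi^2 .
$$

So $\int_Bh\psi^2\le\kappa'\int_B|\nabla\psi|^2$ for all $\psi$. The constant $2/(N-2)$ in Hardy's inequality is sharp, hence $\kappa'\ge\kappa$. ∎

The restriction $N\ge7$ cannot be removed when $M>N$. For $N\le6$, $W(t)=t^2/2$ and small $\varepsilon$, the vortex is then unstable [7, 12].

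## Appendix: the standard facts about the vortex

**From (1) to (2).** Let $f\in C(0,1]\cap C^2(0,1)$ be a bounded solution of (1) with $f(1)=1$. Then $u=fn$ solves $-\Delta u=Vu$ in $B\setminus\{0\}$. Since $Vu$ is bounded, the linear problem $-\Delta U=Vu$ in $B$, $U=x$ on $\partial B$, has a weak solution $U\in C^1(\overline B)$. The difference $u-U$ is bounded, harmonic in $B\setminus\{0\}$ and zero on $\partial B$. Its singularity is removable, so $u=U$. Thus $u\in\mathcal A$ and (2) holds. Since $u$ is odd and continuous, we also get $f(0+)=0$.

**Existence.** By the direct method, the functional

$$
\int_0^1\Big[f'^2+\frac{N-1}{r^2}f^2+\varepsilon^{-2}W(1-f^2)\Big]r^{N-1}dr
$$

has a minimizer among $f\in H^1_{\rm loc}((0,1])$ with $f(1)=1$. Replacing $f$ by $\min\{|f|,1\}$ does not increase the functional, so we may assume $0\le f\le1$. The Euler–Lagrange equation is (1), and the previous paragraph gives $f(0+)=0$.
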